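\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\dl}{\bs{\delta}}
\newcommand{\dlh}{\hat{\bs{\delta}}}
\newcommand{\MU}{\bs{\mu}}
\newcommand{\SIGh}{\widehat{\bs{\Sigma}}}
\newcommand{\Om}{\bs{\Omega}}
\newcommand{\X}{\mb{X}}
\newcommand{\Z}{\mb{Z}}
\newcommand{\V}{\mb{V}}
\newcommand{\R}{\mb{R}}
\newcommand{\G}{\mb{G}}
\newcommand{\M}{\mb{M}}
\newcommand{\J}{\mb{J}}
\newcommand{\I}{\mb{I}}
\newcommand{\y}{\mb{y}}
\newcommand{\vv}{\mb{v}}
\newcommand{\uu}{\mb{u}}
\newcommand{\Sv}{\mb{S}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

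\title{Marginal and Conditional Coverage of Confidence Ellipsoids\\
for Linear Mixed Model Predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The main theorem of Kramlinger, Krivobokova and Sperlich asserts that the
marginal $\chi^2$ ellipsoid for the mixed parameters of $m$ clusters has
coverage $1-\alpha+O(m^{-1/2})$ given the random effects. No proof of this
statement can be given, simpler or otherwise, because it is false. An elementary
calculation in the balanced one-way model shows that the conditional and the
marginal coverage converge to a value below the nominal level. In a second
admissible example the conditional coverage tends to zero. Two replacements
are proved for general linear mixed models, under strengthened regularity
conditions. The first gives the actual coverage up to $O(m^{-1/2})$. The second
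keeps the center and shape of the ellipsoid and supplies an explicit radius
for which the coverage is $1-\alpha+O(m^{-1/2})$ under both laws. Both follow
from one Taylor expansion and a Berry--Esseen inequality.

\medskip\noindent
\textit{Keywords and phrases.} Conditional inference, counterexample, coverage
probability, mixed parameters, small area estimation.
\end{abstract}

\section{Introduction}

A linear mixed model (LMM) for $m$ independent clusters can be written as
\begin{equation}\label{LMM}
\begin{gathered}
\y_i=\X_i\bs\beta+\Z_i\vv_i+\mb e_i,\qquad i=1,\dots,m,\\
\mb e_i\sim\mathcal N_{n_i}\{\mb 0,\R_i(\dl)\},\qquad
\vv_i\sim\mathcal N_q\{\mb 0,\G(\dl)\},
\end{gathered}
\end{equation}
with $\mb e_i$ independent of $\vv_i$, unknown $\bs\beta\in\mathbb R^p$ and
$\dl\in\mathbb R^r$, and $p,q,r$ fixed. The targets are the mixed parameters
$\mu_i=\mb l_i^t\bs\beta+\mb h_i^t\vv_i$, where $\mb l_i$ and $\mb h_i$ are
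known. A confidence set for $\MU=(\mu_1,\dots,\mu_m)^t$ may be judged under
the \emph{marginal} law, which averages over the $\vv_i$, or under the
\emph{conditional} law, which holds them fixed.

\citet{KKS}, henceforth KKS, build an ellipsoid around the empirical best
linear unbiased predictor (EBLUP). Its shape is a matrix version of the mean
squared error estimator of \citet{PR}, and its squared radius is a $\chi^2_m$
quantile. For bounded cluster sizes they state that its coverage is
$1-\alpha+O(m^{-1/2})$ marginally (their Theorem~1) and also conditionally
(their Theorem~3, the main result).

Related problems suggest caution. In analysis of variance with many small
groups, estimating the error variance changes the limit law of the $F$
statistic \citep{BB,AA}. \citet{Freedman} showed that a quadratic credible set
for an infinite-dimensional parameter need not have the right frequentist
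coverage, even for parameters drawn from the prior. The positive results
closest to ours concern Gaussian sequence models. Following a suggestion of
\citet{Stein}, \citet{Beran} and \citet{BD} calibrate balls around shrinkage
estimators through the difference between the loss and an estimate of the risk.
For the Stein estimator, \citet{Beran} obtains coverage errors of order
$m^{-1/2}$ and smaller.

This note shows that Theorems 1 and 3 of KKS are false. We know of no earlier
correction. We then determine the true coverage, and we carry the loss
estimation idea over to model \eqref{LMM} to obtain a radius that does have the
claimed accuracy. The rates come from an inequality of \citet{CS}, applied to a
quadratic bound on the remainder as in \citet{PM}. No result of KKS is used.

Section~\ref{Main} states the results, Section~\ref{Num} evaluates the limiting
coverage numerically, and Section~\ref{Disc} discusses the scope. All proofs are
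in the Appendix.

\section{Coverage of Confidence Sets for Multiple Inference}\label{Main}

\subsection*{The Marginal Set and Two Counterexamples}

Let $n=\sum_i n_i$. Symbols without the index $i$ denote the stacked or block
diagonal arrays. As functions of $\dl$, put $\V_i=\R_i+\Z_i\G\Z_i^t$ and
\begin{gather*}
\mb b_i=\V_i^{-1}\Z_i\G\mb h_i,\qquad
\mb d_i=\mb l_i-\X_i^t\mb b_i,\qquad
g_i=\mb h_i^t(\G^{-1}+\Z_i^t\R_i^{-1}\Z_i)^{-1}\mb h_i,\\
\hat{\bs\beta}=(\X^t\V^{-1}\X)^{-1}\X^t\V^{-1}\y,\qquad
\hat{\mb r}_i=\y_i-\X_i\hat{\bs\beta},\qquad
\tilde\mu_i=\mb l_i^t\hat{\bs\beta}+\mb b_i^t\hat{\mb r}_i .
\end{gather*}
Let $\dlh$ be the restricted maximum likelihood (REML) or the Henderson III
estimator, with asymptotic covariance matrix $\overline\V$. The EBLUP is
$\hat\MU=\tilde\MU(\dlh)$. With $\mb D=(\mb d_1,\dots,\mb d_m)$ and
\[
\mb K_1=\diag(g_i),\quad
\mb K_2=\mb D^t(\X^t\V^{-1}\X)^{-1}\mb D,\quad
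\widehat{\mb K}_3=\diag\Big\{\tr\Big(\frac{\partial\mb b_i^t}{\partial\dl}
\V_i\frac{\partial\mb b_i}{\partial\dl^t}\overline\V\Big)\Big\},
\]
the statistic of KKS is
\[
Q=\big\|\SIGh^{-1/2}(\hat\MU-\MU)\big\|^2,\qquad
\SIGh=\mb K_1(\dlh)+\mb K_2(\dlh)+2\widehat{\mb K}_3(\dlh).
\]
Their assumptions, with their labels, are as follows.
\begin{itemize}
\item[(A1)] $m\to\infty$ and the $n_i$ are bounded.
\item[(B)] Conditions (B1)--(B4): $\G$ and $\R_i$ are positive definite,
$\V_i$ is linear in $\dl$, and $\X_i$, $\Z_i$, $\G$, $\R_i$, $\mb d_i$ and
$\partial(\mb b_i^t\X_i)/\partial\dl$ are bounded.
\item[(C1)] $\sum_i\vv_i=O(m^{1/2})$.
\item[(C2)] $\sum_i\{\vv_i\vv_i^t-\G(\dl^v)\}=O(m^{1/2})$, where
$\dl^v=\E(\dlh\mid\vv)$.
\end{itemize}
Their Theorem 3 claims that these imply, for each $\alpha\in(0,1)$,
\begin{equation}\label{claim}
\PP\big(Q<\chi^2_{m,1-\alpha}\mid\vv\big)=1-\alpha+O(m^{-1/2}).
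\end{equation}
Their Theorem 1 is the same claim for the marginal law, under (A1) and (B).

Consider the balanced one-way model with fixed $n_0\ge2$,
\begin{equation}\label{oneway}
y_{ij}=\beta+v_i+e_{ij},\quad e_{ij}\sim\mathcal N(0,\sigma_e^2),\quad
j=1,\dots,n_0,\qquad \mu_i=\beta+v_i,
\end{equation}
where $\dl=(\sigma_v^2,\sigma_e^2)^t$ has positive entries. Write $\Phi$ for
the standard normal distribution function and $z=\Phi^{-1}(1-\alpha)$.

\begin{thm}\label{counter}
In model \eqref{oneway}, let $\vv$ satisfy $\sum_iv_i=O(m^{1/2})$ and
$m^{-1}\sum_iv_i^2\to\sigma_v^2$, for example $v_i=(-1)^i\sigma_v$. Then (A1),
(B), (C1) and (C2) hold. With $\rho=\sigma_e^2/(n_0\sigma_v^2)$, for both REML
and Henderson III,
\[
\PP\big(Q<\chi^2_{m,1-\alpha}\mid\vv\big)\to\Phi(z/\tau),\qquad
\tau^2=1+\rho^2+\frac{(1-\rho)^2}{n_0-1}\ \ge\ 1+\frac1{n_0}.
\]
The marginal coverage has the same limit.
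\end{thm}

For every $\alpha<1/2$ the limit is less than $1-\alpha$, so both claims fail.
The faulty step is the same in both proofs of KKS. They write $Q/m$ as a
$\chi_m^2/m$ variable plus a term of order $O_p(m^{-1/2})$, and infer that this
term changes probabilities by $O(m^{-1/2})$. But $\chi^2_m/m$ itself has
standard deviation $(2/m)^{1/2}$, so the change can be of order one.

When the clusters are not all alike, the failure can be complete.

\begin{prop}\label{zero}
Let $q=2$, $\X_i=\mb 1_{2n_0}$, $\Z_i=\I_2\otimes\mb 1_{n_0}$,
$\G=\sigma_v^2\I_2$, $\R_i=\sigma_e^2\I_{2n_0}$ and $\mb l_i=1$. Let
$\mb h_i=(1,0)^t$ for odd $i$ and $\mb h_i=(0,1)^t$ for even $i$, and let
$\vv_i=\sqrt2\,(-1)^{\lfloor i/2\rfloor}\mb h_i$. Then (A1), (B), (C1) and (C2)
hold, but $\PP(Q<\chi^2_{m,1-\alpha}\mid\vv)\to0$ for every $\alpha\in(0,1)$.
\end{prop}

\subsection*{Marginal and Conditional Coverage in the General Model}

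Let $\dl_0$ be the true parameter. Under the conditional law this means that
$\mb e_i$ has covariance $\R_i(\dl_0)$, while $\G(\dl_0)$ describes the fixed
effects $\vv_i$ in the sense of (C$^*$) below. The letters $c,C$ denote positive
constants, free of $i$ and $m$, that may change from line to line. We write
$\partial_k=\partial/\partial\delta_k$.

The two estimators are specified as follows. REML maximizes the restricted
likelihood over a parameter set $\Theta$. In this case let
$\mb A_{ij}=\V_i^{-1}(\partial_j\V_i)\V_i^{-1}$, evaluated at $\dl_0$.
Henderson III equates $r$ residual sums of squares to their expectations. The
$j$th comes from regressing $\y$ on $\X$ and a selection of columns of $\Z$. In
this case let $\mb A_{ij}$ be the projection onto the orthogonal complement of
the selected columns of $\Z_i$. A solution outside $\Theta$ may be modified in
any way. For both estimators define
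\[
\J=\Big\{\frac1m\sum_i\tr(\mb A_{ij}\,\partial_k\V_i)\Big\}_{j,k=1,\dots,r}.
\]
We use the following uniform regularity conditions.
\begin{itemize}
\item[(D1)] $\Theta$ is a fixed compact convex set that contains the ball of
radius $c$ around $\dl_0$. On $\Theta$, the matrices $\G$ and $\R_i$ are affine
in $\dl$ and have eigenvalues in $[c,C]$. The arrays $\X_i,\Z_i,\mb l_i,\mb h_i$
are bounded, $\|\mb h_i\|\ge c$, $\X^t\X\ge cm\I$ and
$\sum_i\|\mb b_i(\dl_0)\|^2\ge cm$.
\item[(D2)] $\|\J^{-1}\|\le C$, and $\|\overline\V\|\le C/m$ on $\Theta$. For
Henderson III, the nonzero eigenvalues of each $\sum_i\X_i^t\mb A_{ij}\X_i$ are
at least $cm$.
\end{itemize}
By Proposition~\ref{zero}, conditions (C1) and (C2) do not prevent the effects
from being aligned with the design. We therefore use weighted versions.
\begin{itemize}
\item[(C$^*$)] For a constant $K$, $\sum_i\|\vv_i\|^3\le Km$ and
\[
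\Big|\sum_i\mb c_i^t\vv_i\Big|\le Km^{1/2},\qquad
\Big|\sum_i\tr\big[\mb C_i\{\vv_i\vv_i^t-\G(\dl_0)\}\big]\Big|\le Km^{1/2}
\]
for each of the weight arrays $(\mb c_i)$ and $(\mb C_i)$ specified after
\eqref{condmom} in the Appendix.
\end{itemize}
These arrays are bounded, their number does not grow with $m$, and they do not
depend on $\vv$. Hence, by the inequalities of Markov and Chebyshev, effects
drawn from \eqref{LMM} satisfy (C$^*$) with probability at least $1-C/K$ for
every $m$. If all clusters share the same design, the weights do not depend on
$i$. The two displayed bounds then follow from (C1) and (C2), with $\dl_0$ in
place of $\dl^v$.

Let $\mb r_i=\y_i-\X_i\bs\beta$. With all coefficients evaluated at $\dl_0$, put
\begin{gather*}
\xi_i=\frac{\mb b_i^t\mb r_i-\mb h_i^t\vv_i}{g_i^{1/2}},\qquad
\bs\gamma=\frac1m\sum_i\frac{\partial\log g_i}{\partial\dl},\qquad
W_j=\sum_i\{\mb r_i^t\mb A_{ij}\mb r_i-\tr(\mb A_{ij}\V_i)\},\\
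L=\sum_i(\xi_i^2-1)-\bs\gamma^t\J^{-1}\mb W,\qquad \mb W=(W_1,\dots,W_r)^t .
\end{gather*}
Marginally, the first term of $L$ is a centered $\chi^2_m$ variable. The second
term is the effect of estimating $\dl$.

\begin{thm}\label{coverage}
Let model \eqref{LMM} satisfy (A1), (D1) and (D2).
\begin{itemize}
\item[(i)] With $\tau_m^2=1+\Var(\bs\gamma^t\J^{-1}\mb W)/(2m)$,
\[
\PP\big(Q<\chi^2_{m,1-\alpha}\big)=\Phi(z/\tau_m)+O(m^{-1/2}).
\]
If $\G$ and the $\R_i$ are linear in $\dl$ with no constant term, then
$\tau_m^2\ge1+m/n$.
\item[(ii)] If $\vv$ satisfies (C$^*$), then $\E(L\mid\vv)=O(m^{1/2})$,
$\Var(L\mid\vv)$ is of exact order $m$, and
\[
\PP\big(Q<\chi^2_{m,1-\alpha}\mid\vv\big)
=\Phi\bigg\{\frac{z(2m)^{1/2}-\E(L\mid\vv)}{\Var(L\mid\vv)^{1/2}}\bigg\}
+O(m^{-1/2}).
\]
\end{itemize}
\end{thm}

Under these conditions, \eqref{claim} therefore holds if and only if
$\E(L\mid\vv)+z\Var(L\mid\vv)^{1/2}=z(2m)^{1/2}+O(1)$. Part (i) shows that
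Theorem~\ref{counter} is typical. In every such model without a constant term,
the marginal coverage stays bounded away from $1-\alpha$ when $\alpha<1/2$.
The conditional coverage, whose mean it is, then cannot converge to $1-\alpha$
in probability.

\subsection*{Recalibrated Simultaneous Confidence Sets}

The shift $\E(L\mid\vv)$ is unknown, but it can be removed by estimating the
loss $Q$. Suppose that the $\R_i$ depend only on the first $r_0\ge0$ coordinates
of $\dl$. As functions of $\dl$, let
\begin{gather*}
\mb a_i=\R_i^{-1}\Z_i(\Z_i^t\R_i^{-1}\Z_i)^{-1}\mb h_i,\qquad
\rho_i=\mb a_i^t\R_i\mb a_i/g_i-1,\\
\mb T_i=\R_i^{-1}-\R_i^{-1}\Z_i(\Z_i^t\R_i^{-1}\Z_i)^{-1}\Z_i^t\R_i^{-1}.
\end{gather*}
Thus $\mb a_i^t\mb r_i$ is the direct estimator of $\mb h_i^t\vv_i$, and
$\mb T_i\mb r_i$ is a within-cluster residual. For $k,l\le r_0$, define the
entries of $\mb f$, $\bs\Gamma$ and $\mb w$ by
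\begin{gather*}
f_k=\sum_i\frac{\mb a_i^t(\partial_k\R_i)(2\mb b_i-\mb a_i)}{g_i},\qquad
\Gamma_{kl}=\sum_i\tr\{\mb T_i(\partial_k\R_i)\mb T_i(\partial_l\R_i)\},\\
w_k=\sum_i\big\{\hat{\mb r}_i^t\mb T_i(\partial_k\R_i)\mb T_i\hat{\mb r}_i
-\tr(\mb T_i\,\partial_k\R_i)\big\}.
\end{gather*}
We require that direct estimators exist and that the within-cluster residuals
identify the error covariances:
\begin{itemize}
\item[(D3)] $\Z_i^t\Z_i\ge c\I$ for all $i$, and $\bs\Gamma\ge cm\I$ on $\Theta$.
\end{itemize}
If the $\R_i$ are known, then $r_0=0$ and everything involving $\bs\Gamma$ is
omitted. The new squared radius is $\hat\kappa_\alpha=\kappa(\dlh)+z\,s(\dlh)$,
where
\begin{align*}
\kappa&=\sum_i\bigg[\frac{\{(\mb a_i-\mb b_i)^t\hat{\mb r}_i\}^2}{g_i}
+1-\rho_i\bigg]+\mb f^t\bs\Gamma^{-1}\mb w,\\
s^2&=2\sum_i(1+\rho_i^2)+2\,\mb f^t\bs\Gamma^{-1}\mb f .
\end{align*}

\begin{thm}\label{repair}
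Let model \eqref{LMM} satisfy (A1) and (D1)--(D3). For $\vv$ satisfying (C$^*$),
\[
\PP\Big\{\big\|\SIGh^{-1/2}(\hat\MU-\MU)\big\|^2<\hat\kappa_\alpha
\;\Big|\;\vv\Big\}=1-\alpha+O(m^{-1/2}).
\]
The same holds under the marginal law. Under either law,
$\hat\kappa_\alpha=m+O_p(m^{1/2})$.
\end{thm}

The axes of the ellipsoid thus change only by a factor $1+O_p(m^{-1/2})$. If
$\R_i=\sigma_e^2\I$, as in the nested error and random coefficient models, then
$\mb f=\sigma_e^{-2}\sum_i(1-\rho_i)$ and $\bs\Gamma=\sigma_e^{-4}(n-mq)$. In
model \eqref{oneway} this gives $s^2=2m\tau^2$, in agreement with
Theorem~\ref{counter}.

\section{Numerical Examples}\label{Num}

Take $\alpha=0.05$ in Theorem~\ref{counter}. For $n_0=2$ and
$\sigma_e^2=2\sigma_v^2$ the limiting coverage is $0.878$, and it approaches
$1/2$ as $\rho\to\infty$. Table~\ref{tab} shows the limit next to the coverages
that KKS report in their Table~1 for the marginal REML set with $m=50$. Their
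design has an additional covariate, so the comparison is only indicative. At
these parameter values the asymptotic deficit is one or two percentage points,
which is easily mistaken for a finite-sample effect.

\begin{table}[ht]
\centering
\caption{Coverage of the nominal 95\% ellipsoid.}\label{tab}
\medskip
\begin{tabular}{c|cc|cc}
&\multicolumn{2}{c|}{$n_0=5$}&\multicolumn{2}{c}{$n_0=10$}\\
$(\sigma_v^2,\sigma_e^2)$&$\Phi(z/\tau)$&KKS&$\Phi(z/\tau)$&KKS\\\hline
$(0.8,0.4)$&0.932&0.921&0.941&0.938\\
$(0.6,0.6)$&0.933&0.919&0.942&0.938\\
$(0.4,0.8)$&0.929&0.900&0.941&0.936
\end{tabular}
\end{table}

\section{Discussion}\label{Disc}

With bounded cluster sizes, both the estimation of $\dl$ and the conditioning on
$\vv$ can perturb $Q$ by as much as its own standard deviation. For this reason
\eqref{claim} is false. Theorem~\ref{repair} recovers its level and its rate for
the same center and shape, but it is a different statement. It changes the
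radius, which Theorem~\ref{counter} shows to be necessary. It also replaces (B),
(C1) and (C2) by (D1)--(D3) and (C$^*$), which we do not claim to be minimal.

The proofs need neither second-order bias expansions of $\SIGh$ nor the
conditional covariance matrix of the EBLUP. Theorem~2 of KKS concerns a
different set, based on a non-central $\chi^2$ quantile. Its proof uses the same
faulty step, but we have not determined the coverage of that set. Growing
cluster sizes and inference on subsets of clusters are not treated here.

\appendix
\section*{Appendix}

\subsection*{Proofs}

The counterexamples come first and are independent of the rest. Two lemmas, one
deterministic and one probabilistic, then give Theorems~\ref{coverage} and
\ref{repair}. We use throughout that
\begin{equation}\label{quant}
\chi^2_{m,1-\alpha}=m+z(2m)^{1/2}+O(1),
\end{equation}
which follows from the classical Berry--Esseen theorem.

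\subsubsection*{Proof for Theorem \ref{counter}}

\begin{proof}
Let $\bar\y$ and $\bar{\mb e}$ be the vectors of cluster means, so that
$\bar{\mb e}\sim\mathcal N(\mb 0,D\I_m)$ with $D=\sigma_e^2/n_0$. Let
$\bs\Pi=\mb 1\mb 1^t/m$ and $\bs\Pi_\perp=\I-\bs\Pi$, and put
\[
\hat D=\frac{\sum_{i,j}(y_{ij}-\bar y_i)^2}{mn_0(n_0-1)},\quad
T=\frac{\|\bs\Pi_\perp\bar\y\|^2}{m-1},\quad
x_1=\frac{\|\bs\Pi_\perp\bar{\mb e}\|^2}{m-1},\quad
x_2=\frac{\vv^t\bs\Pi_\perp\bar{\mb e}}{m-1}.
\]
To find the limit we use only that
$a_m=\|\bs\Pi_\perp\vv\|^2/(m-1)\to\sigma_v^2$. Expand $\bs\Pi_\perp\bar{\mb e}$
in an orthonormal basis of $\mb 1^\perp$ whose first vector is proportional to
$\bs\Pi_\perp\vv$. Then $x_2$ depends only on the first coordinate, which
contributes $O_p(m^{-1})$ to $x_1$. Also, $\hat D$ is independent of
$\bar{\mb e}$. The central limit theorem gives
\begin{equation}\label{clt}
m^{1/2}(x_1-\hat D,\ x_2)\xrightarrow{d}
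\mathcal N\Big\{\mb 0,\ \diag\Big(\frac{2D^2n_0}{n_0-1},\ D\sigma_v^2\Big)\Big\}.
\end{equation}
Moreover $\hat D\to D$ and $T=a_m+2x_2+x_1\to\sigma_v^2+D$ in probability.

With probability tending to one, $T>\hat D$. Both methods then give
$\hat\sigma_e^2=n_0\hat D$ and $\hat\sigma_v^2=T-\hat D$. With
$\hat B=\hat D/T$ and $\hat g=(1-\hat B)\hat D$,
\[
\hat\MU-\MU=\bar{\mb e}-\hat B\,\bs\Pi_\perp\bar\y,\qquad
\SIGh=(\hat g+2k_3)\bs\Pi_\perp+(\hat D+2k_3)\bs\Pi,
\]
where $\widehat{\mb K}_3=k_3\I$ and $k_3=O_p(m^{-1})$. Since
$\hat B^2T=\hat B\hat D$,
\[
\frac{\|\bs\Pi_\perp(\hat\MU-\MU)\|^2}{m-1}
=x_1-2\hat B(x_1+x_2)+\hat B\hat D
=\hat g+(1-2\hat B)(x_1-\hat D)-2\hat Bx_2 .
\]
As $\|\bs\Pi\bar{\mb e}\|^2=O_p(1)$, it follows that
\[
Q-m=\frac m{\hat g}\big\{(1-2\hat B)(x_1-\hat D)-2\hat Bx_2\big\}+O_p(1).
\]
Now $(1-2\hat B)/\hat g\to(1-\rho)/D$ and $\hat B/\hat g\to\rho/D$ in
probability. By \eqref{clt}, $(Q-m)/(2m)^{1/2}$ is asymptotically normal with
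mean zero and variance
\[
\frac{n_0(1-\rho)^2}{n_0-1}+2\rho=\tau^2
=1+\frac1{n_0}+\frac{n_0}{n_0-1}\Big(\rho-\frac1{n_0}\Big)^2 .
\]
With \eqref{quant} this proves the conditional limit. For independent
$\mathcal N(0,\sigma_v^2)$ effects, $a_m\to\sigma_v^2$ almost surely, and
dominated convergence gives the marginal limit.

Conditions (A1), (B) and (C1) are immediate. For (C2), the estimator
$\hat\sigma_v^2$ is $T-\hat D$ or its positive part. Given $\vv$, the variable
$T-\hat D$ has mean $a_m$ and variance $O(m^{-1})$. Since
$\max(-x,0)\le(x-a_m)^2/(4a_m)$, truncation changes the mean by $O(m^{-1})$.
Hence $\E(\hat\sigma_v^2\mid\vv)=a_m+O(m^{-1})=m^{-1}\sum_iv_i^2+O(m^{-1})$, and
the sum in (C2) is $O(1)$.
\end{proof}

\subsubsection*{Proof for Proposition \ref{zero}}

\begin{proof}
The data follow model \eqref{oneway} with $2m$ groups, whose effects have
bounded sum and mean square one. By the last paragraph,
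$\G(\dl^v)=\{1+O(m^{-1})\}\I_2$. Also $\sum_i\vv_i=O(1)$ and
$\sum_i\vv_i\vv_i^t=m\I_2+O(1)$. So (C1) and (C2) hold, and (A1) and (B) are
immediate.

In the notation above, $\hat B\to B=D/(1+D)$ and $\hat g\to(1-B)D=B$ in
probability, and $\SIGh=(\hat g+2k_3)\I_m+\hat B\hat D\,\bs\Pi/2$. The targets
are the $m$ groups with effects $\pm\sqrt2$. Up to terms whose mean square is
$o_p(1)$, the prediction error of such a group is $(1-B)\bar e\mp\sqrt2B$, where
$\bar e$ is its mean error. These prediction errors have average $o_p(1)$, so
\[
Q/m\to\{(1-B)^2D+2B^2\}/B=1+B>1
\]
in probability, whereas $\chi^2_{m,1-\alpha}/m\to1$.
\end{proof}

\subsubsection*{Definitions and Auxiliary Results}

Assume (A1), (D1) and (D2). By translation invariance, take $\bs\beta=\mb 0$.
Let $\uu_i=(\vv_i^t,\mb e_i^t)^t$, and let $\Om(\dl)$ be the block diagonal
covariance matrix of $\uu$ under \eqref{LMM}. Both $\y$ and $\MU$ are block
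diagonal linear images of $\uu$, so we regard quadratic forms in them as forms
in $\uu$.

Consider matrix functions on $\Theta$ whose rows and columns are grouped by
cluster. Call such a function \emph{regular} if it is given as
\[
\M(\dl)=\M^\circ(\dl)+m^{-1}\mb F(\dl)\mb H(\dl)^t,
\]
where the \emph{block part} $\M^\circ$ is block diagonal, $\mb F$ and $\mb H$
have a fixed number of columns, and the entries of $\M^\circ,\mb F,\mb H$ are
bounded together with their first two derivatives. Then $\M$ and its first two
derivatives have bounded operator norm. Sums, transposes and products of regular
matrices are regular, and the block parts combine in the same way. For products
this holds because $m^{-1}\mb H_1^t\mb F_2$ is bounded. In particular, the maps
$\uu\mapsto\hat{\mb r}$ and $\uu\mapsto\tilde\MU-\MU$ are regular, and so is
\[
\mb P=\V^{-1}-\V^{-1}\X(\X^t\V^{-1}\X)^{-1}\X^t\V^{-1}.
\]
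For a quadratic form in $\uu$ with regular matrix $\M$, define
\begin{gather*}
U_{\M}(\dl)=\uu^t\M(\dl)\uu-\tr\{\M^\circ(\dl)\Om(\dl)\},\qquad
W_{\M}=\uu^t\M^\circ(\dl_0)\uu-\tr\{\M^\circ(\dl_0)\Om(\dl_0)\},\\
\mb j_{\M}=\big[m^{-1}\tr\{\M^\circ(\dl_0)\,\partial_k\Om\}\big]_{k=1,\dots,r}.
\end{gather*}
Define $W_{\partial_k\M}$ in the same way from $\partial_k\M^\circ(\dl_0)$. A
\emph{basic sum} is a variable of the form
\begin{equation}\label{basic}
\sum_i\mb x_i^t\uu_i\qquad\text{or}\qquad
\sum_i\big[\uu_i^t\mb B_i\uu_i-\tr\{\mb B_i\Om_i(\dl_0)\}\big]
\end{equation}
with bounded nonrandom $\mb x_i$ or bounded nonrandom symmetric $\mb B_i$.
Examples are $W_{\M}$, $W_j$ and $L$.

\begin{lemma}\label{expand}
Let a fixed number of regular matrices $\M$ be given. There are $\epsilon>0$ and
a vector $\Sv$ of bounded dimension, whose coordinates are basic sums divided by
$m^{1/2}$, with the following property. Put $N=1+\|\Sv\|^2$. For large $m$,
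whenever $\|\Sv\|\le\epsilon m^{1/2}$, we have $\dlh\in\Theta$,
$\|\uu\|^2\le Cm$, $m\|\dlh-\dl_0\|^2\le CN$ and
\[
\big|U_{\M}(\dlh)-W_{\M}+\mb j_{\M}^t\J^{-1}\mb W\big|\le CN .
\]
\end{lemma}

\begin{proof}
All bounds in this proof are deterministic. The estimating equations of both
methods have the form
\begin{equation}\label{esteq}
\y^t\M_j(\dl)\y=\tr\{\M_j(\dl)\V(\dl)\},\qquad j=1,\dots,r.
\end{equation}
For REML, $\M_j=\mb P(\partial_j\V)\mb P$. For Henderson III,
$\M_j=\mb A_j-\mb A_j\X(\X^t\mb A_j\X)^+\X^t\mb A_j$ with
$\mb A_j=\diag(\mb A_{ij})$. In both cases $\M_j$ is regular, $W_{\M_j}=W_j$,
and $\mb j_{\M_j}^t$ is row $j$ of $\J$. The low-rank part of $\M_j$ contributes
$O(1)$ to the trace, so \eqref{esteq} implies $U_{\M_j}(\dl)=O(1)$ for
$\dl\in\Theta$.

Add the $\M_j$ to the given list. Let $m^{1/2}\Sv$ contain $W_{\I}$ and, for
each listed $\M$, the sums $W_{\M}$ and $W_{\partial_k\M}$ and the coordinates of
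$\mb F(\dl_0)^t\uu$ and $\mb H(\dl_0)^t\uu$. Step 2 adds further coordinates.
Suppose that $\|\Sv\|\le\epsilon m^{1/2}$, with $\epsilon\le1$ to be chosen. The
constants $C$ below do not depend on $\epsilon$ or on the added coordinates.

\emph{Step 1: Taylor expansion.} The coordinate $W_{\I}$ gives
$\|\uu\|^2\le Cm$. Hence the Hessian of $U_{\M}$ is $O(m)$ on $\Theta$, and
$(\partial_k\mb F)^t\uu$ and $(\partial_k\mb H)^t\uu$ are $O(m)$. It follows that
\[
U_{\M}(\dl_0)=W_{\M}+O(N),\qquad
\nabla U_{\M}(\dl_0)=-m\,\mb j_{\M}+O(m^{1/2}\|\Sv\|).
\]
Since $2m^{1/2}\|\Sv\|\|\dl-\dl_0\|\le N+m\|\dl-\dl_0\|^2$, for all
$\dl\in\Theta$,
\begin{equation}\label{taylor}
U_{\M}(\dl)=W_{\M}-m\,\mb j_{\M}^t(\dl-\dl_0)+O\big(N+m\|\dl-\dl_0\|^2\big).
\end{equation}

\emph{Step 2: $\|\dlh-\dl_0\|^2\le C\epsilon$ for large $m$.} For Henderson III,
\eqref{esteq} is a linear system with matrix $m\J+O(1)$. Its residual at $\dl_0$
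is $\mb W+O(N)=O(\epsilon m)$, and the bound follows.

For REML we use the classical compactness argument. Let the columns of $\mb N$
be an orthonormal basis of the null space of $\X^t$, so that
$\mb P=\mb N(\mb N^t\V\mb N)^{-1}\mb N^t$. The estimator minimizes
$\ell(\dl)=\log\det\{\mb N^t\V(\dl)\mb N\}+\y^t\mb P(\dl)\y$. Let $\bar\ell$ be
the same function with the last term replaced by $\tr\{\mb P(\dl)\V(\dl_0)\}$.
The eigenvalues $\lambda_l$ of
$\{\mb N^t\V(\dl)\mb N\}^{-1}\mb N^t\V(\dl_0)\mb N$ lie in $[c,C]$. With
$\mb E=\V(\dl)-\V(\dl_0)$ and the Frobenius norm $\|\cdot\|_F$,
\begin{align*}
\bar\ell(\dl)-\bar\ell(\dl_0)&=\sum_l(\lambda_l-1-\log\lambda_l)
\ge c\|\mb N^t\mb E\mb N\|_F^2\\
&\ge c\big(\|\mb E\|_F^2-2p\|\mb E\|^2\big)\ge cm\|\dl-\dl_0\|^2 .
\end{align*}
The last step uses $\|\mb E\|\le C\|\dl-\dl_0\|$, condition (D2), and
$m(\dl-\dl_0)^t\J(\dl-\dl_0)=\tr[\{\V(\dl_0)^{-1}\mb E\}^2]\le C\|\mb E\|_F^2$.

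Choose a finite $\epsilon$-net of $\Theta$. For each point $\dl'$ of the net,
add to $m^{1/2}\Sv$ the sum $W_{\mb P(\dl')}$ and the coordinates of
$\mb F^t\uu$ and $\mb H^t\uu$ for the constant regular matrix $\mb P(\dl')$. On
the net, $|\ell-\bar\ell|\le C(m^{1/2}\|\Sv\|+N)\le C\epsilon m$. Since
$\ell-\bar\ell$ has Lipschitz constant $Cm$, a bound of the same form holds on
all of $\Theta$. Now $\ell(\dlh)\le\ell(\dl_0)$ gives
$\|\dlh-\dl_0\|^2\le C\epsilon$.

\emph{Step 3: substitution.} For small $\epsilon$, the point $\dlh$ is interior
to $\Theta$ and solves \eqref{esteq}. With $\mb t=\dlh-\dl_0$, formula
\eqref{taylor} for $\M_1,\dots,\M_r$ gives
\[
m\mb t=\J^{-1}\mb W+O(N+m\|\mb t\|^2).
\]
By Step 2, $m\|\mb t\|^2\le C\epsilon^{1/2}m\|\mb t\|$. Fix $\epsilon$ so small
that this term can be absorbed on the left. Then
$m\|\mb t\|\le C(m^{1/2}\|\Sv\|+N)\le C(mN)^{1/2}$. Hence $m\|\mb t\|^2\le CN$
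and $m\mb t=\J^{-1}\mb W+O(N)$. Insert both in \eqref{taylor}.
\end{proof}

We use the following consequence of Theorem 2.1, inequality (2.5), of
\citet{CS}. Let $\uu_1,\dots,\uu_m$ be independent, and let
$\zeta_i=\zeta_i(\uu_i)$ have mean zero, with $\sum_i\E\zeta_i^2=1$ and
$\zeta=\sum_i\zeta_i$. If $\Delta$ and $\Delta_i$ are functions of $\uu$ and
$\Delta_i$ does not depend on $\uu_i$, then
\begin{equation}\label{CS}
\sup_x|\PP(\zeta+\Delta\le x)-\Phi(x)|\le6.1\sum_i\E|\zeta_i|^3
+\E|\zeta\Delta|+\sum_i\E|\zeta_i(\Delta-\Delta_i)| .
\end{equation}

\begin{lemma}\label{BE}
Under any law for which the $\uu_i$ are independent, let $Y=\sum_iY_i(\uu_i)$
and $\Sv=m^{-1/2}\sum_i\mb s_i(\uu_i)$, where $\Sv$ has bounded dimension.
Suppose that
\[
\sigma^2=\Var(Y)\ge cm,\quad \|\E\Sv\|\le C,\quad
\sum_i\E\big(|Y_i-\E Y_i|^3+\|\mb s_i-\E\mb s_i\|^3\big)\le Cm .
\]
Let $\epsilon>0$ be fixed. If $|T-Y|\le C(1+\|\Sv\|^2)$ whenever
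$\|\Sv\|\le\epsilon m^{1/2}$, then
\[
\sup_x\big|\PP(T<x)-\Phi\{(x-\E Y)/\sigma\}\big|=O(m^{-1/2}).
\]
\end{lemma}

\begin{proof}
Put $\zeta_i=(Y_i-\E Y_i)/\sigma$ and
$\bar{\mb s}_i=m^{-1/2}(\mb s_i-\E\mb s_i)$. For each of these two families, the
third absolute moments sum to $O(m^{-1/2})$. By the inequalities of H\"older and
Rosenthal, $\E|\zeta|^3$ and $\E\|\Sv\|^3$ are bounded. In particular
$\PP(\|\Sv\|>\epsilon m^{1/2})=O(m^{-3/2})$.

Outside that event, $(T-\E Y)/\sigma$ lies between the two variables
$\zeta+\Delta$ with $\Delta=\pm C(1+\|\Sv\|^2)/\sigma$. Apply \eqref{CS} to
each, with $\Delta_i=\pm C(1+\|\Sv-\bar{\mb s}_i\|^2)/\sigma$. H\"older's
inequality gives $\E|\zeta\Delta|\le C/\sigma$ and
\begin{align*}
\sum_i\E|\zeta_i(\Delta-\Delta_i)|
&\le\frac C\sigma\sum_i\E\big\{|\zeta_i|\,\|\bar{\mb s}_i\|\,
(2\|\Sv\|+\|\bar{\mb s}_i\|)\big\}\\
&\le\frac C\sigma\,m^{-1/6}\,m^{-1/6}\,m^{1/3}=\frac C\sigma .
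\end{align*}
Both bounds are $O(m^{-1/2})$. Since $\Phi$ is continuous, the uniform estimate
also holds for strict inequalities.
\end{proof}

It remains to specify the weights in (C$^*$). Partition $\mb x_i$ and $\mb B_i$
in \eqref{basic} according to $(\vv_i,\mb e_i)$. A linear basic sum has
conditional mean $\sum_i(\mb x_i^v)^t\vv_i$. A quadratic basic sum $Y$ has, with
$\G$ and $\R_i$ evaluated at $\dl_0$,
\begin{equation}\label{condmom}
\begin{aligned}
\E(Y\mid\vv)&=\sum_i\tr\{\mb B_i^{vv}(\vv_i\vv_i^t-\G)\},\\
\Var(Y\mid\vv)&=\sum_i\big[2\tr\{(\mb B_i^{ee}\R_i)^2\}
+4\vv_i^t\mb B_i^{ve}\R_i\mb B_i^{ev}\vv_i\big].
\end{aligned}
\end{equation}
Below, Lemma~\ref{expand} is applied to a matrix $\M_0$ and, for
Theorem~\ref{repair}, also to a matrix $\M_*$. The weights in (C$^*$) are the
arrays $(\mb x_i^v)$ and $(\mb B_i^{vv})$ of the coordinates of the resulting
$\Sv$, together with the arrays $(\mb B_i^{ve}\R_i\mb B_i^{ev})$ of $Y=L$ and,
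for Theorem~\ref{repair}, of $Y=W_{\M_*}$. For these $Y$, condition (C$^*$) gives
\begin{equation}\label{useC}
\|\E(\Sv\mid\vv)\|\le C,\qquad
\Var(Y\mid\vv)=\E\{\Var(Y\mid\vv)\}+O(m^{1/2}).
\end{equation}
After conditional centering, the $i$th term of a basic sum is affine in $\vv_i$,
so its third absolute conditional moment is at most $C(1+\|\vv_i\|^3)$. The
conditions of Lemma~\ref{BE} on $\E\Sv$ and on third moments therefore hold
conditionally under (C$^*$). They hold marginally because basic sums then have
mean zero and terms with bounded moments.

\subsubsection*{Proof for Theorem \ref{coverage}}

\begin{proof}
By (D1), $c\le g_i\le C$ on $\Theta$. Woodbury's formula
\[
(\mb K_1+\mb K_2)^{-1}=\mb K_1^{-1}-\mb K_1^{-1}\mb D^t
(\X^t\V^{-1}\X+\mb D\mb K_1^{-1}\mb D^t)^{-1}\mb D\mb K_1^{-1}
\]
shows that this inverse is regular with block part $\mb K_1^{-1}$. Hence
\[
Q_0(\dl)=(\tilde\MU-\MU)^t(\mb K_1+\mb K_2)^{-1}(\tilde\MU-\MU)
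=\uu^t\M_0(\dl)\uu
\]
with $\M_0$ regular. Its block part is the form
$\sum_i(\mb b_i^t\mb r_i-\mb h_i^t\vv_i)^2/g_i$. The best linear predictor
satisfies
\begin{equation}\label{minvar}
g_i(\dl)=\min_{\mb b}\Var_{\dl}(\mb b^t\mb r_i-\mb h_i^t\vv_i),
\end{equation}
with the minimum attained at $\mb b_i(\dl)$. Therefore $U_{\M_0}=Q_0-m$ and
$W_{\M_0}=\sum_i(\xi_i^2-1)$. By \eqref{minvar},
$\Var_{\dl}(\xi_i)\ge g_i(\dl)/g_i(\dl_0)$ with equality at $\dl_0$. The two
sides have the same gradient there, so $\mb j_{\M_0}=\bs\gamma$.

On the event in Lemma~\ref{expand}, we have $Q_0(\dlh)\le Cm$ and
$\mb 0\le\widehat{\mb K}_3\le Cm^{-1}\I$, while $\mb K_1+\mb K_2\ge c\I$. So
$Q=Q_0(\dlh)+O(1)$, and the lemma gives
\begin{equation}\label{QL}
|Q-m-L|\le CN .
\end{equation}

(i) Marginally, the $\xi_i$ are independent standard normal variables. They are
uncorrelated with $\mb r$ and hence independent of it. Thus $\E L=0$ and
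$\Var(L)=2m\tau_m^2\ge2m$. Lemma~\ref{BE} with $T=Q-m$ and $Y=L$, together with
\eqref{quant}, gives the coverage formula.

If there is no constant term, each $g_i$ is homogeneous of degree one, so
$\bs\gamma^t\dl_0=1$ by Euler's identity. The variable $R=\mb r^t\V^{-1}\mb r$
has variance $2n$, and
$\Cov(W_j,R)=2\sum_i\tr(\mb A_{ij}\V_i)=2m(\J\dl_0)_j$. Hence
$\Cov(\bs\gamma^t\J^{-1}\mb W,R)=2m$. The Cauchy--Schwarz inequality gives
$\Var(\bs\gamma^t\J^{-1}\mb W)\ge2m^2/n$.

(ii) Since $m^{-1/2}L$ is a bounded linear combination of coordinates of $\Sv$,
we have $\E(L\mid\vv)=O(m^{1/2})$. Up to a constant, the $i$th term of $L$ is
$\xi_i^2$ minus a quadratic form in $\mb r_i=\Z_i\vv_i+\mb e_i$. Its matrix
therefore satisfies
\[
\mb B_i^{ev}=\mb B_i^{ee}\Z_i-\mb b_i\mb h_i^t/g_i ,
\]
which implies $\|\mb B_i^{ee}\|^2+\|\mb B_i^{ev}\|^2\ge c\|\mb b_i\|^2$. By
\eqref{condmom}, \eqref{useC} and (D1), $cm\le\Var(L\mid\vv)\le Cm$ for large
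$m$. Now apply Lemma~\ref{BE} under the conditional law, using \eqref{QL} and
\eqref{quant}.
\end{proof}

\subsubsection*{Proof for Theorem \ref{repair}}

\begin{proof}
By (D3), the functions $\mb a_i$, $\mb T_i$ and $\bs\lambda=\bs\Gamma^{-1}\mb f$
are bounded on $\Theta$ together with their first two derivatives. So the form
\[
\uu^t\M_*\uu=Q_0-\sum_i\frac{\{(\mb a_i-\mb b_i)^t\hat{\mb r}_i\}^2}{g_i}
-\sum_{k\le r_0}\lambda_k\sum_i
\hat{\mb r}_i^t\mb T_i(\partial_k\R_i)\mb T_i\hat{\mb r}_i
\]
has a regular matrix. Put $\eta_i=\mb a_i^t\mb e_i$ and
$t_i=(\mb a_i-\mb b_i)^t\mb r_i$. From $\mb a_i^t\Z_i=\mb h_i^t$ and
$\mb T_i\Z_i=\mb 0$ we get $\mb b_i^t\mb r_i-\mb h_i^t\vv_i=\eta_i-t_i$ and
$\mb T_i\mb r_i=\mb T_i\mb e_i$. The block part is thus
\begin{equation}\label{block}
\uu^t\M_*^\circ\uu=\sum_i\frac{(\eta_i-t_i)^2-t_i^2}{g_i}
-\sum_{k\le r_0}\lambda_k\sum_i\mb e_i^t\mb T_i(\partial_k\R_i)\mb T_i\mb e_i .
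\end{equation}

First consider the marginal law with parameter $\dl$, with all coefficients
evaluated at the same $\dl$. The prediction error $\eta_i-t_i$ has variance
$g_i$ and is independent of $\mb r_i$. Hence
$\Var(t_i)=\Var(\eta_i)-g_i=\rho_ig_i$. Since $\mb T_i\R_i\mb a_i=\mb 0$, the
vector $\mb T_i\mb r_i$ is uncorrelated with $\eta_i$, and therefore with $t_i$.
So $\eta_i-t_i$, $t_i$ and $\mb T_i\mb e_i$ are independent. Using
$\mb T_i\R_i\mb T_i=\mb T_i$, we find that \eqref{block} has mean
$\sum_i(1-\rho_i)-\sum_{k,i}\lambda_k\tr(\mb T_i\partial_k\R_i)$ and variance
$2\sum_i(1+\rho_i^2)+2\bs\lambda^t\bs\Gamma\bs\lambda$. Consequently
\[
U_{\M_*}(\dl)=Q_0(\dl)-\kappa(\dl),\qquad \Var(W_{\M_*})=s(\dl_0)^2\ge2m .
\]

Next freeze the coefficients of \eqref{block} at $\dl_0$, and take its
expectation under $\dl$. We have $(\eta_i-t_i)^2-t_i^2=\eta_i^2-2\eta_it_i$,
with mean $\mb a_i^t\R_i(\dl)(2\mb b_i-\mb a_i)$. So the expectation depends only
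on the first $r_0$ coordinates of $\dl$, and its gradient in these is
$\mb f-\bs\Gamma\bs\lambda=\mb 0$. That is, $\mb j_{\M_*}=\mb 0$. Moreover,
\eqref{block} has no term quadratic in $\vv$. By \eqref{condmom} and
\eqref{useC},
\[
\E(W_{\M_*}\mid\vv)=0,\qquad
\Var(W_{\M_*}\mid\vv)=s(\dl_0)^2+O(m^{1/2}).
\]

Finally, $m^{-1/2}s(\dl)$ has a bounded gradient. On the event in
Lemma~\ref{expand} this gives $|s(\dlh)-s(\dl_0)|\le CN^{1/2}$. Together with
$Q=Q_0(\dlh)+O(1)$, that lemma yields
\begin{equation}\label{QK}
\big|Q-\hat\kappa_\alpha+z\,s(\dl_0)-W_{\M_*}\big|\le CN .
\end{equation}
Apply Lemma~\ref{BE} with $T=Q-\hat\kappa_\alpha+z\,s(\dl_0)$ and $Y=W_{\M_*}$:
\[
\PP(Q<\hat\kappa_\alpha\mid\vv)
=\Phi\bigg[\frac{z\,s(\dl_0)}{\{s(\dl_0)^2+O(m^{1/2})\}^{1/2}}\bigg]+O(m^{-1/2})
=1-\alpha+O(m^{-1/2}).
\]
Under the marginal law the same argument applies, with variance exactly
$s(\dl_0)^2$. Comparing \eqref{QL} with \eqref{QK} gives
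$\hat\kappa_\alpha=m+O_p(m^{1/2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Akritas and Arnold(2000)]{AA}
Akritas, M.~G. and Arnold, S. (2000).
Asymptotics for analysis of variance when the number of levels is large.
\emph{Journal of the American Statistical Association}, 95:212--226.

\bibitem[Beran(1995)]{Beran}
Beran, R. (1995).
Stein confidence sets and the bootstrap.
\emph{Statistica Sinica}, 5:109--127.

\bibitem[Beran and D\"umbgen(1998)]{BD}
Beran, R. and D\"umbgen, L. (1998).
Modulation of estimators and confidence sets.
\emph{Annals of Statistics}, 26:1826--1856.

\bibitem[Boos and Brownie(1995)]{BB}
Boos, D.~D. and Brownie, C. (1995).
ANOVA and rank tests when the number of treatments is large.
\emph{Statistics \& Probability Letters}, 23:183--191.

\bibitem[Chen and Shao(2007)]{CS}
Chen, L.~H.~Y. and Shao, Q.-M. (2007).
Normal approximation for nonlinear statistics using a concentration inequality
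approach. \emph{Bernoulli}, 13:581--599.

\bibitem[Freedman(1999)]{Freedman}
Freedman, D. (1999).
On the Bernstein--von Mises theorem with infinite-dimensional parameters.
\emph{Annals of Statistics}, 27:1119--1140.

\bibitem[Kramlinger et~al.(2018)]{KKS}
Kramlinger, P., Krivobokova, T., and Sperlich, S. (2018).
Marginal and conditional multiple inference for linear mixed model predictors.
arXiv:1812.09250. Numbering refers to the revised version that contains the
Covid-19 study.

\bibitem[Pinelis and Molzon(2016)]{PM}
Pinelis, I. and Molzon, R. (2016).
Optimal-order bounds on the rate of convergence to normality in the multivariate
delta method. \emph{Electronic Journal of Statistics}, 10:1001--1063.

\bibitem[Prasad and Rao(1990)]{PR}
Prasad, N.~G.~N. and Rao, J.~N.~K. (1990).
The estimation of the mean squared error of small-area estimators.
\emph{Journal of the American Statistical Association}, 85:163--171.

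\bibitem[Stein(1981)]{Stein}
Stein, C.~M. (1981).
Estimation of the mean of a multivariate normal distribution.
\emph{Annals of Statistics}, 9:1135--1151.

\end{thebibliography}

\end{document}
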